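# A Bochner proof of the vanishing theorem for circle actions on $\mathbf Z/k$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhang's theorem that a nontrivial circle action on a connected spin $\mathbf Z/k$-manifold forces its equivariant mod $k$ index to vanish. The proof rests on one integration by parts and uses no localization formula. In a separate last section we also reprove Zhang's mod $k$ localization formula.

**Résumé.** Nous donnons une preuve courte du théorème d'annulation de Zhang pour les $\mathbf Z/k$-variétés spinorielles munies d'une action du cercle. Elle repose sur une intégration par parties. Nous redémontrons séparément sa formule de localisation modulo $k$.

## §1. $S^1$-actions and the mod $k$ $\widehat A$-genus

Atiyah and Hirzebruch [AH] showed that the $\widehat A$-genus obstructs nontrivial circle actions on closed connected spin manifolds. Zhang [Z] carried this result over to Sullivan's $\mathbf Z/k$-manifolds. The purpose of this Note is to prove Zhang's theorem by the Bochner method. We begin with the setting (cf. [FM], [Z]).

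**Definition 1.1** A *$\mathbf Z/k$-manifold* consists of a compact manifold $X$, a closed manifold $Y$, and an identification of $\partial X$ with $k$ disjoint copies of $Y$. A metric, bundle, group action or other structure on $X$ is called *$\mathbf Z/k$* if its restriction to $\partial X$ consists of $k$ copies of one such structure on $Y$.

Throughout, $X$ is connected and even dimensional, with a $\mathbf Z/k$ orientation and a $\mathbf Z/k$ spin structure. Choose a $\mathbf Z/k$ metric which is a product near $\partial X$. Let $D$ be the Dirac operator on the spinor bundle $S=S_+\oplus S_-$, and let $D_Y$ be the induced operator on $Y$. Write $\operatorname{ind}D$ for the index of $D:\Gamma(S_+)\to\Gamma(S_-)$ under the Atiyah–Patodi–Singer (APS) boundary condition. The mod $k$ $\widehat A$-genus $\widehat A_{(k)}(X)$ is the class in $\mathbf Z/k\mathbf Z$ of

$$\int_X\widehat A(TX,\nabla^{TX})-k\,\overline\eta(D_Y)=\operatorname{ind}D, \tag{1.1}$$

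where $\overline\eta$ is the reduced $\eta$-invariant and the equality is the index theorem of [APS].

Suppose that a $\mathbf Z/k$ circle action preserves these structures. A section $u$ has *weight* $n$ if $g\cdot u=g^nu$ for all $g\in S^1$. Let $\operatorname{ind}_nD$ be the APS index on sections of weight $n$. The equivariant mod $k$ index of Freed and Melrose is the class of $\sum_n(\operatorname{ind}_nD)\,q^n$ in $R(S^1)\otimes\mathbf Z/k\mathbf Z$ (see [FM] and [LY, Sect. 1]).

**Theorem 1.2** (Zhang [Z, Theorem 1.2]) *Let $X$ carry a nontrivial $\mathbf Z/k$ circle action which preserves its orientation and spin structure. Then*

$$\operatorname{ind}_nD\equiv0\pmod k\qquad\text{for every } n\in\mathbf Z. \tag{1.2}$$

*Thus the equivariant mod $k$ index is zero, and $\widehat A_{(k)}(X)=0$.*

Zhang deduces this from a mod $k$ fixed point formula. He obtains that formula from Witten's deformation of $D$ [W], using the Bismut–Lebeau localization technique, its extension to manifolds with boundary [DZ], and a count of the small eigenvalues of the boundary operator. Liu and Yu [LY] carry out the same method in detail for Spin$^c$ manifolds.

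We keep Witten's deformation and, as in [Z], the invariance of its index mod $k$. We then show directly that, in each weight, a suitable deformation has neither kernel nor cokernel. The tool is Bismut's equivariant Lichnerowicz formula ([B], [BGV, Sect. 8.3]), which was devised for heat kernel computations. At an imaginary value of its parameter, it shifts the scalar curvature by a constant proportional to the weight. Moreover, the APS condition gives the boundary term the favourable sign. To our knowledge this use of the formula is new. A related approach is due to Ono [O], who derived the Atiyah–Hirzebruch rigidity theorem from a vanishing theorem of Lichnerowicz type and the families index theorem.

Sections 2 and 3 contain the whole proof of Theorem 1.2. Section 4, which they do not use, treats the fixed point formula of [Z].

## §2. Two lemmas on the deformed Dirac operator

By averaging and using an equivariant collar, we take the metric to be invariant, $\mathbf Z/k$, and a product near $\partial X$. Let $r$ be the inward collar coordinate, $\kappa$ the scalar curvature and $\nabla$ the spin connection. Clifford multiplication satisfies $c(e)^2=-|e|^2$, and $\|\cdot\|$ denotes the $L^2$ norm.

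Let $H(x)=\frac{d}{dt}\big|_{t=0}e^{-it}x$, and let $\theta$ be the 1-form dual to this Killing field. On the collar, $H$ is pulled back from $Y$, so $\theta(\partial_r)=0$. The Lie derivative $\mathcal L_H$ equals $in$ on spinors of weight $n$. In a local orthonormal frame it is given by Kosmann's formula [K],

$$\mathcal L_H=\nabla_H-\mu,\qquad \mu=\frac14\sum_jc(e_j)\,c(\nabla^{TX}_{e_j}H). \tag{2.1}$$

For $T\in\mathbf R$, Witten's deformation is $D_T=D+iTc(H)$. It commutes with the action, and on the collar

$$D_T=c(\partial_r)(\partial_r+B_T). \tag{2.2}$$

Here $B_T$ is a self-adjoint elliptic operator on $\partial X$, consisting of $k$ copies of an operator on $Y$. It preserves $S_\pm$ and anticommutes with $c(\partial_r)$. Let $P_T$ be its spectral projection for $[0,\infty)$ on $S_+|_{\partial X}$.

Write $W^s$ for the $L^2$ Sobolev spaces. We use two standard facts ([APS], [BW]).

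**(a)** $P_T$ is a pseudodifferential operator of order zero, whose principal symbol is determined by that of $B_T$.

**(b)** The operator $D_T:\{u\in W^1(S_+):P_T(u|_{\partial X})=0\}\to L^2(S_-)$ is Fredholm. Its kernel consists of the smooth solutions of $D_Tu=0$ in $S_+$ with boundary value in the negative spectral subspace of $B_T$. Its cokernel is the space of smooth solutions in $S_-$ with boundary value in the nonpositive spectral subspace.

Let $\mathcal K_T(n)$ be the weight $n$ part of the direct sum of this kernel and cokernel. The first lemma is known (cf. [DZ], [Z]). We prove it by the Agranovich–Dynin argument (cf. [BW]).

**Lemma 2.1** *For all $T$ and $n$, one has $\operatorname{ind}_nD_T\equiv\operatorname{ind}_nD\pmod k$.*

*Proof.* Restrict all spaces to weight $n$. Let $V_T$ be the range of $P_T$ in $W^{1/2}(S_+|_{\partial X})$, and put

$$\mathcal D_T:W^1(S_+)\to L^2(S_-)\oplus V_T,\qquad \mathcal D_Tu=\big(D_Tu,\;P_T(u|_{\partial X})\big).$$

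The second component is onto and its kernel is the APS domain. So $\mathcal D_T$ is Fredholm of index $\operatorname{ind}_nD_T$.

By (a), $P_T-P_0$ is compact. Hence $Q=P_0:V_T\to V_0$ is Fredholm, with parametrix $P_T$. The operator

$$(1\oplus Q)\mathcal D_T-\mathcal D_0:\ u\mapsto\big(iTc(H)u,\;P_0(P_T-P_0)(u|_{\partial X})\big)$$

is compact as well, so $\operatorname{ind}_nD=\operatorname{ind}_nD_T+\operatorname{ind}Q$. Finally, $Q$ consists of $k$ copies of one operator on $Y$, so $k$ divides $\operatorname{ind}Q$. $\Box$

The operator $D_T$ is the Dirac operator of the connection $\nabla+iT\theta$. The key is to express its square through the unitary connection with the *opposite* sign,

$$\widetilde\nabla^T=\nabla-iT\theta .$$

**Lemma 2.2** *Let $C=\frac14\max_X|\kappa|$. Every $u\in\mathcal K_T(n)$ satisfies*

$$\|\widetilde\nabla^Tu\|^2+4Tn\|u\|^2\le C\|u\|^2. \tag{2.3}$$

*Proof.* The Clifford relations and (2.1) give

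$$Dc(H)+c(H)D=4\mu-2\nabla_H=2\nabla_H-4\mathcal L_H. \tag{2.4}$$

Since $H$ is divergence free,

$$(\widetilde\nabla^T)^*\widetilde\nabla^T=\nabla^*\nabla+2iT\nabla_H+T^2|H|^2.$$

Together with the Lichnerowicz formula $D^2=\nabla^*\nabla+\kappa/4$, these identities yield Bismut's formula

$$D_T^2=D^2+iT(2\nabla_H-4\mathcal L_H)+T^2|H|^2=(\widetilde\nabla^T)^*\widetilde\nabla^T+\frac\kappa4-4iT\mathcal L_H. \tag{2.5}$$

Apply (2.5) to $u$, pair with $u$ and integrate by parts. As $D_Tu=0$, $\mathcal L_Hu=inu$ and $\theta(\partial_r)=0$, we get

$$0=\|\widetilde\nabla^Tu\|^2+\int_X\Big(\frac\kappa4+4Tn\Big)|u|^2+\int_{\partial X}\langle\partial_ru,u\rangle .$$

By (2.2), $\partial_ru=-B_Tu$ on $\partial X$. The last integral is therefore nonnegative by (b), and (2.3) follows. $\Box$

## §3. Proof of Theorem 1.2

By Lemma 2.1, it suffices to find for each $n$ one value of $T$ with $\mathcal K_T(n)=0$.

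If $n\ne0$, then by (2.3) any $T$ with $4Tn>C$ will do.

Let $n=0$, and suppose that for each $T=1,2,\dots$ there is $u_T\in\mathcal K_T(0)$ with $\|u_T\|=1$. By (2.3), $\|\widetilde\nabla^Tu_T\|^2\le C$. Since $\widetilde\nabla^T$ is unitary, Kato's inequality $\big|d|u_T|\big|\le|\widetilde\nabla^Tu_T|$ shows that the functions $|u_T|$ are bounded in $W^1(X)$. By Rellich's theorem, a subsequence converges in $L^2$ to a function $f$ with $\|f\|=1$.

On the other hand $\mathcal L_Hu_T=0$, so (2.1) gives

$$iT|H|^2u_T=\mu u_T-\widetilde\nabla^T_Hu_T .$$

The right side is bounded in $L^2$. Dividing by $T$ and passing to the limit, we find $|H|^2f=0$.

A Killing field on a connected manifold is determined by its 1-jet at any point. Since $H\not\equiv0$, its derivative is nonzero at each of its zeros. The zero set thus lies locally in a hypersurface and has measure zero. Hence $f=0$ almost everywhere, a contradiction.

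This proves (1.2). Summing over $n$ and using (1.1) gives $\widehat A_{(k)}(X)=0$. $\Box$

*Remark 3.1* When $\partial X=\emptyset$, the integer $\operatorname{ind}_nD_T$ is itself independent of $T$. The argument then proves the theorem of [AH] without a fixed point formula.

## §4. Complement: the mod $k$ localization formula

Let $E$ be an equivariant $\mathbf Z/k$ Hermitian bundle with an invariant $\mathbf Z/k$ unitary connection, both of product form near $\partial X$. Let $D^E$ be the twisted Dirac operator.

The zero set $F$ of $H$ is a $\mathbf Z/k$-manifold, with components $F_\alpha$. Decompose its normal bundle as $N=\bigoplus_{v\ne0}N_v$, and $E|_F$ as $\bigoplus_vE_v$, where $g\in S^1$ acts by $g^v$ on the complex bundles $N_v$ and $E_v$. Then

$$S|_F=S_F\,\widehat\otimes\,\Lambda\overline N^{\,*}.$$

Here $S_F$ is the spinor bundle of the Spin$^c$ structure on $F$ with determinant $(\det N)^{-1}$, and it has weight $-\frac12\sum_vv\dim N_v$.

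Fix a sign $\sigma=\pm1$. Put $d=\sum_{\sigma v>0}\dim N_v$ and $\mathrm{Sym}_t=\sum_mt^m\mathrm{Sym}^m$, and define bundles $R_n$ on $F$ by

$$\sum_nR_nq^n=q^{\frac\sigma2\sum_v|v|\dim N_v}\bigotimes_{\sigma v>0}\big(\mathrm{Sym}_{q^v}N_v\otimes\det N_v\big)\otimes\bigotimes_{\sigma v<0}\mathrm{Sym}_{q^{-v}}\overline N_v\otimes\sum_vq^vE_v .$$

Let $D_F^{R_n}$ be the Dirac operator on $S_F\otimes R_n$.

**Theorem 4.1** (Zhang [Z, Theorem 2.1]) *For either sign $\sigma$ and every $n$,*

$$\operatorname{ind}_nD^E\equiv\sum_\alpha(-1)^{d}\operatorname{ind}D_{F_\alpha}^{R_n}\pmod k. \tag{4.1}$$

We follow Witten's localization argument [W]. We make the operator equal to a model on $N$ near $F$ (compare [T]), and we replace boundary conditions by cylindrical ends (compare [FM], [H]). A cutoff function then suffices to compare the two operators. The shift $a$ below is taken from [Z].

*Proof.* **Step 1. Reduction to a model near $F$.** Consider odd, equivariant, formally self-adjoint operators of Dirac type which have the form (2.2) on the collar, with self-adjoint $\mathbf Z/k$ tangential part. By the proof of Lemma 2.1, their index mod $k$ in each weight depends only on the principal symbol. It is also constant along a smooth path of metrics. Indeed, for nearby parameters the operators that were compact in that proof are now small modulo compact operators, which suffices.

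Give the total space of $p:N\to F$ the metric defined by the normal connection, so that $TN=p^*(TX|_F)$. On $p^*((S\otimes E)|_F)$, the pulled back connection and Clifford action define a Dirac type operator $M=M^h+M^\perp$, split into horizontal and vertical parts. Both parts are formally self-adjoint, since horizontal transport is an isometry of the fibres.

The exponential map identifies a disc bundle $U\subset N$ with a neighbourhood of $F$ in $X$. We use cutoffs that depend only on $|z|$, $z\in N$, and shrink $U$ as needed. First deform the metric of $X$ so that it agrees with that of $N$ on $U$. Radial transport, for $\nabla^E$ and the pulled back connection on $TU$, then identifies the two Clifford modules over $U$. So $M-D^E$ has order zero there.

Adding a cutoff of this difference to $D^E$ gives an operator $A$ on $X$ which equals $M$ on $U$. On the collar all these constructions are pulled back from $Y$, so $\operatorname{ind}_nA\equiv\operatorname{ind}_nD^E\pmod k$.

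**Step 2. The model.** Let $\sigma T<0$ and $M_T^\perp=M^\perp+iTc(H)$. On a complex line of weight $v$, this is the Dirac operator of a constant magnetic field,

$$\sqrt2\,(\overline\partial_T+\overline\partial_T^{\,*}),\qquad\overline\partial_T=\overline\partial+\tfrac12Tv\,z\,d\overline z\wedge .$$

Its square has spectrum $\{4|Tv|m:m=0,1,2,\dots\}$. Its kernel has the orthogonal basis (cf. [W], [LY, Sect. 3.1])

$$z^me^{-|Tv||z|^2/2}\quad\text{if }Tv>0,\qquad\overline z^{\,m}e^{-|Tv||z|^2/2}\,d\overline z\quad\text{if }Tv<0,$$

with weights $-mv$ and $(m+1)v$ respectively.

Taking tensor products, we find that the fibrewise kernel of $M_T^\perp$ in weight $n$ is $S_F\otimes R_n$, with grading shifted by $d$. On the orthogonal complement of the kernel, $(M_T^\perp)^2\ge4|T|$. The fibre operator is odd and invariant under the structure group $\prod_vU(\dim N_v)$. Hence $M^h$ anticommutes with $M_T^\perp$, and it acts on sections of $S_F\otimes R_n$ as $D_F^{R_n}$.

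Now attach cylinders $\{r\le0\}$ to $X$, $F$, $U$ and $N$, extend all data as products, and work in $L^2$ sections of weight $n$. Let $\tau$ be the grading of $S$. Let $\rho(r)$ equal $1$ on a neighbourhood of the cylinder and $0$ beyond the collar. Put $Z=a\rho\,c(\partial_r)\tau$ with $a\in\mathbf R$, and

$$A_T=A+iTc(H)+Z,\qquad M_T=M^h+M_T^\perp+Z,\qquad G=D_F^{R_n}+Z .$$

These operators are essentially self-adjoint, since the manifolds on which they act are complete.

We recall a standard consequence of separation of variables on a cylinder with compact cross-section (cf. [APS, Sect. 3]). An operator of the form (2.2) is Fredholm exactly when its tangential part is invertible, and its $L^2$ index is then the APS index on the compact piece. The same holds in each weight.

The term $Z$ adds $a\tau$ to the tangential part, so we can fix $a$ such that $G$ is Fredholm. Apply the invariance in Step 1 to the two parts of $F$ where $d$ is even and odd. It shows that the index of $G$, graded by $\tau$, is congruent to the right side of (4.1).

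The operator $M_T$ preserves the fibrewise kernel and its orthogonal complement. It equals $G$ on the former, and satisfies $\|M_Tw\|\ge(2\sqrt{|T|}-|a|)\|w\|$ on the latter. So there is $\delta>0$ such that, for all large $|T|$,

$$\ker M_T\cong\ker G,\qquad\|M_Tw\|\ge2\delta\|w\|\quad\text{for }w\perp\ker M_T. \tag{4.2}$$

**Step 3. Comparison.** Let $\mathcal E_T$ be the spectral subspace of $A_T$ for $[-\delta,\delta]$. It is graded by $\tau$. Let $\chi(|z|)\in[0,1]$ be supported in $U$ and equal to $1$ near $F$.

The first equality in (2.4) also holds for $D^E$, and $\nabla_H-\mathcal L_H$ and $A_0-D^E$ are bounded. So the anticommutator of $A_0$ and $c(H)$ is bounded in weight $n$. Expanding $A_T^2$ gives

$$T^2\big\||H|u\big\|^2\le\|A_Tu\|^2+C'|T|\,\|u\|^2,$$

with $C'$ independent of $T$. Since $|H|$ has a positive lower bound on $\{\chi\ne1\}$, unit vectors $u\in\mathcal E_T$ have norm $o(1)$ on that set, uniformly as $|T|\to\infty$. The same is true of unit vectors $w\in\ker M_T$, because of the Gaussian factors. As $A_T=M_T$ on $U$, it follows that

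$$\|\chi u\|=1-o(1),\quad\|M_T(\chi u)\|\le\delta+o(1),\qquad\|\chi w\|=1-o(1),\quad\|A_T(\chi w)\|=o(1).$$

Take $|T|$ large. By (4.2), $\chi u$ is not orthogonal to $\ker M_T$. By the spectral theorem, $\chi w$ is not orthogonal to $\mathcal E_T$. Thus $\langle\chi u,w\rangle$ is a nondegenerate pairing between $\mathcal E_T$ and $\ker M_T$, and it respects the gradings.

In particular $\mathcal E_T$ is finite dimensional, so $A_T$ is Fredholm in weight $n$. Its index is the graded dimension of $\mathcal E_T$, which equals the index of $G$. By Steps 1 and 2, the index of $A_T$ is congruent to $\operatorname{ind}_nD^E$. This proves (4.1). $\Box$
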